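\documentclass[10pt,reqno,oneside]{amsproc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\newcommand{\RR}{\mathbb R}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\LL}{\mathbb L}
\newcommand{\cP}{\mathcal P}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\sol}{\mathrm{sol}}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator*{\esssup}{ess\,sup}

\begin{document}
\title[Optimal noise growth for the stochastic Navier-Stokes equations]{Optimal noise growth for local existence of the stochastic Navier-Stokes equations in the whole space}
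\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how fast a multiplicative noise may grow if the stochastic Navier-Stokes equations are to be locally solvable in $L^p(\RR^3)$. For $3\le p<\infty$, we construct a local strong solution for noise of growth up to and including $|u|^{1+p/3}$, and we prove uniqueness among all solutions that are continuous in $L^p$. For the noise $h(|u|)\dot W$, with $h$ continuous and nondecreasing and $W$ a Brownian motion in $\RR^3$, every datum has a local martingale solution if and only if $h(\lambda)\le C(\lambda+\lambda^{1+p/3})$. When this bound fails, a generic datum has no solution bounded in $L^p$, even with positive probability.
\end{abstract}
\maketitle

\section{Introduction}

This paper concerns local solutions of the stochastic Navier-Stokes equations (SNSE)
\begin{align}\label{SNSE}
\begin{split}
&\partial_tu-\Delta u+\cP((u\cdot\nabla)u)=\cP\sigma(u)\dot W(t),\\
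&\dv u=0,\qquad u|_{t=0}=u_0
\end{split}
\end{align}
in $\RR^3$, where $\cP$ is the Leray projector and $\sigma(u)\dot W=\sum_k\sigma_k(u)\dot W_k$ is an It\^o noise. Our aim is to find the fastest growth of $\sigma$ under which every divergence-free $u_0\in L^p(\RR^3)$ generates a local solution.

In the absence of noise, local existence in $L^p$ was proved in \cite{FJR} for $p>3$ and in \cite{K} for $p=3$, and uniqueness in $C([0,T];L^3)$ in \cite{FLT}. The study of the SNSE goes back to \cite{BeT}, and strong solutions with multiplicative noise were constructed in Sobolev spaces in \cite{MR,GZ,Ki}. Lebesgue data on the torus were treated in \cite{KXZ} for $p>5$ and in \cite{KX1} for $p>3$. In the whole space, Kukavica, Wang, and Xu \cite[Theorem~2.1]{KWX} obtained a local strong solution with an $L^p$ energy estimate when $p>3$, $u_0\in L^p(\Omega;L^p)$, and
\begin{equation}\label{old}
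\|\sigma(u)\|_{\LL^p}\le C(\|u\|_{(3p/2)-}^2+1),\qquad
\|\sigma(u)-\sigma(v)\|_{\LL^p}\le C\bigl\|(|u|+|v|)^{1/2}|u-v|\bigr\|_p .
\end{equation}
They also impose bounds on $\nabla\sigma(u)$ in $\LL^p$ and on $\sigma(u)$ in $\LL^2$, and they prove uniqueness among solutions of finite energy \cite[Theorem~5.4]{KWX}. The endpoint $p=3$ is by now known. For Lipschitz noise, see \cite{KX2,AKX} on the torus and \cite{PK} in the whole space. Agresti and Veraar \cite{AV1} cover $L^3$ and larger critical Besov spaces on the torus, allowing transport noise and quadratic growth; for the whole space see \cite[Theorem~8.26]{AV2} and also \cite{DZ}.

These results give sufficient conditions. Scaling suggests that the largest growth compatible with $L^p$ data is $|u|^{1+p/3}$. This exponent appears in the existence theory for stochastic reaction-diffusion equations \cite{AV3,AV4}, and it is remarked in \cite{AV1} that the methods there extend to superquadratic noise. We know of no earlier result showing that the exponent is an actual obstruction. For stochastic heat equations, non-existence has been shown in the class of finite second moments \cite{FLN}, which does not exclude solutions up to a stopping time, or as a consequence of a superlinear drift \cite{FKN}. In contrast, the deterministic equation $\partial_tu-\Delta u=f(u)$ is completely understood. Following Weissler \cite{W}, Laister, Robinson, Sier\.z\k{e}ga, and Vidal-L\'opez \cite{LRSV} characterized the nondecreasing $f$ for which it is locally solvable in $L^p$, using the comparison principle.

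We prove such a characterization for \eqref{SNSE}, where no comparison principle is available. Consider the isotropic noise
\begin{equation}\label{iso}
\sigma(u)\dot W=h(|u|)\,(\dot W_1,\dot W_2,\dot W_3),
\end{equation}
where $h\colon[0,\infty)\to[0,\infty)$ is continuous and nondecreasing with $h(0)=0$. For $3\le p<\infty$, we show that every $L^p$ datum has a local martingale solution if and only if $h(\lambda)\le C(\lambda+\lambda^{1+p/3})$. For $h(\lambda)=\lambda^m$ with $m\ge2$, the equations are uniquely solvable in $L^p$ when $p\ge3(m-1)$, and they have no solution for generic data when $2\le p<3(m-1)$.

The main difficulty in the non-existence proof is that a hypothetical solution is only known to be bounded in $L^p$, so that it cannot be compared with an approximate one. Moreover, the pressure transmits the noise over long distances, and the projector destroys the sign of $h(|u|)$. We work directly with the weak formulation and average the two horizontal components of $u$ over a thin horizontal layer. The pressure has little effect on these averages. To see this, we use the identity $\sum_j(\cP(\zeta e_j))_j=2\zeta$, which turns the bound on $\|u\|_p$ into a bound on the noise. Up to a controlled error, the averages then form a time-changed planar Brownian motion. As planar Brownian motion avoids points, the velocity in the layer stays large, and the monotonicity of $h$ keeps the clock fast. The averages are thus driven out of the range allowed by $\|u\|_p$ before the viscosity or the convection can act.

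For existence, we use a scale-invariant form of the $L^p$ energy method of \cite{KXZ,KWX,KX2}. We truncate an accumulated space-time norm, as in \cite{dBD,AV3,PK}, so that no regularization of the equation is needed. The uniqueness proof in $C([0,\tau];L^p)$ adapts the maximal regularity argument of Monniaux \cite{M}.

We now state the assumptions on the noise. A triple $(m,q,b)$ is \emph{admissible} if
\begin{equation}\label{adm}
m>1,\qquad p\le q\le3p,\qquad \frac{3p}{p+1}\le b\le p,\qquad
m\Bigl(\frac3p-\frac3q\Bigr)\le1+\frac3p-\frac3b .
\end{equation}
We call $\sigma$ \emph{admissible} if it is a finite sum of maps $S\colon L^q_\sol\to\LL^b$, each of which satisfies
\begin{equation}\label{lipS}
\|S(u)-S(v)\|_{\LL^b}\le K(1+\|u\|_q+\|v\|_q)^{m-1}\|u-v\|_q
\end{equation}
for its own admissible triple. By H\"older's inequality, \eqref{old} implies \eqref{lipS} with the admissible triple $(3/2,3p/2,p)$. For these $q$ and $b$, \eqref{adm} allows every $m\le p$, and this is optimal by Remark~\ref{R1}. We also consider local noise $\sigma(u)(x)=g(u(x))$, where $g=(g_k)_{k\geq1}\colon\RR^3\to\ell^2(\RR^3)$ satisfies either
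\begin{equation}\label{lipg}
g(0)=0,\qquad |g(y)-g(z)|\le K(1+|y|+|z|)^{p/3}|y-z|,
\end{equation}
or only
\begin{equation}\label{grow}
g\text{ is continuous},\qquad |g(y)|\le K(|y|+|y|^{1+p/3}).
\end{equation}

Section~\ref{s2} contains the notation and the main results, and Section~\ref{s3} the linear estimates. Strong solutions are constructed in Section~\ref{s4} and martingale solutions in Section~\ref{s5}. Non-existence is proved in Section~\ref{s6}.

\section{Preliminaries and Main Results}\label{s2}

\subsection{Basic notation}
We write $\|\cdot\|_q$ for the norm of $L^q=L^q(\RR^3)$, $q'$ for the conjugate exponent, and $(\cdot,\cdot)$ for the duality pairing. The divergence-free fields in $L^q$ form the space $L^q_\sol$. We set $\LL^q=L^q(\RR^3;\ell^2)$ and $L^r_TL^q=L^r(0,T;L^q)$, and $W^{s,q}$ and $\mathbb W^{s,q}$ are the Bessel potential spaces built on $L^q$ and $\LL^q$. The standard basis of $\RR^3$ is $e_1,e_2,e_3$. The projector $\cP$ is bounded on $L^q$ and $\LL^q$ for $1<q<\infty$. For $\phi\in C_c^\infty$, we have $|\cP\phi|+|\nabla\cP\phi|\le C_\phi(1+|x|)^{-3}$. The $L^p$ energy of $u$ is
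\[
\cE_T(u)=\sup_{t\le T}\|u(t)\|_p^p+\sum_j\int_0^T\bigl\|\nabla(|u_j|^{p/2-1}u_j)\bigr\|_2^2\,dt .
\]
When it is finite, it equals the quantity in \cite{KWX}, because $|\nabla|w||=|\nabla w|$ for $w\in H^1$.

\subsection{Notions of solution and the main results}
Stochastic bases $(\Omega,\cF,(\cF_t),\PP)$ satisfy the usual conditions, and $W=(W_k)_{k\ge1}$ is a sequence of independent $(\cF_t)$-Brownian motions.

\begin{Definition}\label{D1}
Let $2\le p<\infty$, and let $u_0$ be $\cF_0$-measurable with values in $L^p_\sol$. A progressively measurable $L^p_\sol$-valued process $u$ and a bounded stopping time $\tau\ge0$ form a \emph{weak solution} of \eqref{SNSE} if
\begin{equation}\label{class}
\esssup_{t<\tau}\|u(t)\|_p+\int_0^\tau\Bigl(\int_{\RR^3}\frac{|\sigma(u)|}{(1+|x|)^3}\,dx\Bigr)^2dt<\infty\qquad\PP\text{-a.s.}
\end{equation}
and, for every $\phi\in C_c^\infty(\RR^3;\RR^3)$ and almost every $(t,\omega)$ with $t<\tau$,
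\begin{equation}\label{weak}
(u(t),\phi)=(u_0,\phi)+\int_0^t\bigl((u,\Delta\phi)+(u\otimes u,\nabla\cP\phi)\bigr)\,ds+\sum_k\int_0^t(\sigma_k(u),\cP\phi)\,dW_k .
\end{equation}
It is a \emph{local solution} if also $\tau>0$ and $u\in C([0,\tau];L^p)$ almost surely. A local solution is \emph{strong} if the basis and $W$ are prescribed, and it is a \emph{martingale solution} if they are constructed along with it.
\end{Definition}

The second term in \eqref{class} only serves to define the stochastic integral. Under \eqref{grow} with $p\geq3$, it is finite whenever the first term is.

\begin{Theorem}[Strong solution]\label{T1}
Let $3\le p<\infty$, and let $u_0$ be $\cF_0$-measurable with values in $L^p_\sol$.
\begin{enumerate}
\item[(i)] If $\sigma$ is admissible, then \eqref{SNSE} has a local strong solution $(u,\tau)$ such that
\begin{equation}\label{en}
\EE[\cE_\tau(u)\,|\,\cF_0]\le C(\|u_0\|_p^p+1),
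\end{equation}
where $C$ depends only on $p$. Any two local strong solutions with paths in $L^p_tL^{3p}_x$ agree up to the smaller of their stopping times.
\item[(ii)] If $\sigma(u)=g(u)$ with $g$ as in \eqref{lipg}, then $\sigma$ is admissible, and any two local strong solutions agree up to the smaller of their stopping times.
\end{enumerate}
\end{Theorem}

Part (i) extends \cite[Theorem~2.1]{KWX}. It needs no moments of $u_0$ and no bounds on $\nabla\sigma(u)$ or $\|\sigma(u)\|_{\LL^2}$. Part (ii) needs no integrability beyond continuity in $L^p$. For existence alone, the growth bound suffices.

\begin{Theorem}[Martingale solution]\label{T2}
Let $3\le p<\infty$ and $\sigma(u)=g(u)$ with $g$ as in \eqref{grow}. For every $u_0\in L^p_\sol$, there is a martingale solution $(u,\tau)$ with $\EE[\cE_\tau(u)]<\infty$.
\end{Theorem}

For the converse, set
\[
m_p=\max\Bigl\{1+\frac p3,\frac{p+9}6\Bigr\}.
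\]
Thus $m_p=1+p/3$ for $p\ge3$, while $m_p<2$ for $p<3$.

\begin{Theorem}[Non-existence]\label{T3}
Let $2\le p<\infty$, and assume one of the following.
\begin{enumerate}
\item[(a)] The noise is \eqref{iso}, and $\sup_{\lambda>0}h(\lambda)/(\lambda+\lambda^{m_p})=\infty$.
\item[(b)] The noise is $|u|^me_1\dot W_1$, with $m_p<m\le p$.
\end{enumerate}
Then there is a dense $G_\delta$ subset of $L^p_\sol$ such that, for $u_0$ in this set, every weak solution $(u,\tau)$ on every stochastic basis has $\tau=0$ almost surely.
\end{Theorem}

\begin{Corollary}\label{C1}
Consider the noise \eqref{iso}. For $3\le p<\infty$, the following are equivalent.
\begin{enumerate}
\item[(i)] $\sup_{\lambda>0}h(\lambda)/(\lambda+\lambda^{1+p/3})<\infty$.
\item[(ii)] Every $u_0\in L^p_\sol$ has a martingale solution.
\item[(iii)] The data that have a weak solution with $\PP(\tau>0)>0$ form a non-meager subset of $L^p_\sol$.
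\end{enumerate}
If $h$ is convex, they are also equivalent to the existence of a pathwise unique local strong solution for every $u_0\in L^p_\sol$. If $h(\lambda)=\lambda^m$ with $m\ge2$, and $2\le p<\infty$, then every $u_0\in L^p_\sol$ has a local solution if and only if $p\ge3(m-1)$.
\end{Corollary}

Two cases remain open. For $2\le p<3$, we prove nothing about noise bounded by $C(|u|+|u|^{m_p})$, a range that includes the deterministic equations. Also, Theorem~\ref{T3} does not cover every noise of supercritical growth, for example $|u|^{m-1}u\,\dot W_1$.

\subsection{Auxiliary results}
\begin{Lemma}\label{L1}
Let $2\le p<\infty$, $p\le q\le3p$, and $2/r+3/q=3/p$. Then, with $C$ depending only on $p$,
\begin{equation}\label{emb}
\|u\|_{L^r_TL^q}^p\le C\cE_T(u),\qquad
\int_0^T\|u(t,\cdot+y)-u(t,\cdot)\|_p^p\,dt\le C|y|^2\cE_T(u),\quad y\in\RR^3.
\end{equation}
Moreover, $\cE_T$ is lower semicontinuous on $C([0,T];L^p)$.
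\end{Lemma}

\begin{proof}[Proof of Lemma~\ref{L1}]
Let $w_j=|u_j|^{p/2-1}u_j$. Sobolev's inequality gives $\|u_j\|_{3p}^p=\|w_j\|_6^2\le C\|\nabla w_j\|_2^2$, and interpolation with $L^\infty_TL^p$ gives the first bound. The second follows from $|u_j(x+y)-u_j(x)|^p\le C|w_j(x+y)-w_j(x)|^2$. Finally, convergence of $u$ in $C([0,T];L^p)$ implies convergence of $w_j$ in $L^2_TL^2$, under which the Dirichlet integral is lower semicontinuous.
\end{proof}

\section{Stochastic heat equation in the whole space}\label{s3}

In Sections~\ref{s3}--\ref{s5}, we assume $3\le p<\infty$. Consider
\begin{equation}\label{heat}
\partial_tu=\Delta u+\nabla\cdot f+G\dot W,\qquad u|_{t=0}=u_0,
\end{equation}
understood by testing against $C_c^\infty$. The difference of two solutions solves the homogeneous heat equation pathwise, so solutions with paths in $L^1_tL^p_x$ are unique. In particular, a solution on a stochastic interval $[0,\rho]$ agrees there with the solution for the forcing terms $\one_{(0,\rho]}f$ and $\one_{(0,\rho]}G$. If $u_0$, $\nabla\cdot f$, and $G_k$ are divergence-free, then so is $u$. We call $(a,b)$ a \emph{forcing pair} if
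\[
\frac{3p}{p+1}\le b\le p,\qquad \frac2a+\frac3b=1+\frac3p .
\]
Then $2\le a\le p$. The next theorem is a scale-invariant version of \cite[Theorem~3.1]{KWX}; see also \cite[Lemma~2.2]{KX2}.

\begin{Theorem}\label{TH}
Let $f=\sum_if^{(i)}$ and $G=\sum_iG^{(i)}$ be finite sums of progressively measurable processes, let $(a_i,b_i)$ be forcing pairs, and set
\[
\Lambda=\sum_i\bigl(\|f^{(i)}\|_{L^{a_i}_TL^{b_i}}+\|G^{(i)}\|_{L^{a_i}_T\LL^{b_i}}\bigr).
\]
If $u_0$ is $\cF_0$-measurable and $\EE[\|u_0\|_p^p+\Lambda^p]<\infty$, then \eqref{heat} has an adapted solution with paths in $C([0,T];L^p)$, and
\begin{equation}\label{lin}
\EE[\cE_T(u)]\le C\,\EE[\|u_0\|_p^p+\Lambda^p],
\end{equation}
where $C$ depends only on $p$.
\end{Theorem}

\begin{proof}[Proof of Theorem~\ref{TH}]
We may assume that $u$ is scalar. Suppose first that the data are elementary. That is, $u_0$ is a finite sum of terms $\xi\phi$ with $\xi$ bounded and $\cF_0$-measurable and $\phi\in C_c^\infty$, the components of $f^{(i)}$ and $G^{(i)}$ are finite sums of terms $\xi\one_{(s,t]}\phi$ with $\xi$ bounded and $\cF_s$-measurable, and only finitely many components are nonzero. Duhamel's formula then defines a solution, which is an It\^o process in every $W^{k,p}$ and has finite moments of all orders. By It\^o's formula,
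\begin{align*}
\|u(t)\|_p^p+p(p-1)\int_0^t\!\!\int|u|^{p-2}|\nabla u|^2
&=\|u_0\|_p^p+p(p-1)\int_0^t\!\!\int|u|^{p-2}\Bigl(\frac12|G|^2-\nabla u\cdot f\Bigr)\\
&\quad+p\sum_k\int_0^t(|u|^{p-2}u,G_k)\,dW_k .
\end{align*}
Let $J=\int_0^T\!\int|u|^{p-2}(|f|^2+|G|^2)$. Since $\sum_k(|u|^{p-2}u,G_k)^2\le\|u\|_p^p\int|u|^{p-2}|G|^2$, the Young and Burkholder-Davis-Gundy inequalities yield
\begin{equation}\label{EJ}
\EE[\cE_T(u)]\le C\,\EE\bigl[\|u_0\|_p^p+J+(\cE_T(u)J)^{1/2}\bigr].
\end{equation}
Define $q_i$ and $r_i$ by $(p-2)/q_i+2/b_i=1$ and $(p-2)/r_i+2/a_i=1$. Then $p\le q_i\le3p$ and $2/r_i+3/q_i=3/p$. By the Minkowski and H\"older inequalities and \eqref{emb},
\[
J\le\max_i\|u\|_{L^{r_i}_TL^{q_i}}^{p-2}\Lambda^2\le C\cE_T(u)^{1-2/p}\Lambda^2 .
\]
Inserting this in \eqref{EJ} and using Young's inequality gives \eqref{lin}.

All exponents $a_i$ and $b_i$ are finite, so general data are limits of elementary ones in the norms on the right of \eqref{lin}. Applied to differences, \eqref{lin} shows that the corresponding solutions converge in $L^p(\Omega;C([0,T];L^p))$. The limit solves \eqref{heat}, and it obeys \eqref{lin} by Lemma~\ref{L1} and Fatou's lemma.
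\end{proof}

We also need the following case of Krylov's theorem \cite[Theorem~5.1]{Kr}, taken with $n=-2$. If $u_0=0$ and $f,G$ are predictable, then \eqref{heat} has a solution satisfying
\[
\EE\int_0^t\|u\|_p^p\,ds\le C_T\,\EE\int_0^t\bigl(\|f\|_{W^{-1,p}}^p+\|G\|_{\mathbb W^{-1,p}}^p\bigr)\,ds,\qquad t\le T,
\]
provided the right side is finite at $t=T$. By Sobolev's embedding, this implies
\begin{equation}\label{kry}
\EE\int_0^t\|u\|_p^p\,ds\le C_T\,\EE\int_0^t\bigl(\|f\|_{\bar p}^p+\|G\|_{\LL^{\bar p}}^p\bigr)\,ds,\qquad \frac1{\bar p}=\frac1p+\frac13 .
\end{equation}

\section{Local existence and uniqueness of a strong solution}\label{s4}

Let $\sigma=\sum_{i=1}^NS_i$ be admissible, with triples $(m_i,q_i,b_i)$. Set $F_i=\cP S_i$ for $i\geq1$ and $F_0(u)=-(\cP(u_ju))_{j=1}^3$, so that $\nabla\cdot F_0(u)=-\cP((u\cdot\nabla)u)$. The map $F_0$ satisfies \eqref{lipS} with $(m_0,q_0,b_0)=(2,2p,p)$, which is admissible because $p\ge3$. Let $(a_i,b_i)$ be the corresponding forcing pairs. For an interval $I$, define
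\[
\|u\|_{X(I)}=\sum_{i=0}^N\|u\|_{L^{m_ia_i}(I;L^{q_i})},
\]
and abbreviate $X(t)=X((0,t))$. The last condition in \eqref{adm} says that $m_ia_i\le r_i$, where $2/r_i+3/q_i=3/p$. Hence, by \eqref{emb},
\begin{equation}\label{XE}
\|u\|_{X(I)}^p\le C\cE_t(u)\qquad\text{if }I\subset(0,t)\text{ and }|I|\le1 .
\end{equation}
Let $\mu=\min_i(m_i-1)>0$, $0<\eps\le1/5$, and $T=\eps^{\max_im_ia_i}$. By \eqref{lipS} and H\"older's inequality,
\[
\|F_i(u)-F_i(v)\|_{L^{a_i}(I;\LL^{b_i})}\le C\bigl(|I|^{1/(m_ia_i)}+\|u\|_{X(I)}+\|v\|_{X(I)}\bigr)^{m_i-1}\|u-v\|_{X(I)} .
\]
Therefore, if $|I|\le T$ and $\|u\|_{X(I)},\|v\|_{X(I)}\le2\eps$, then
\begin{equation}\label{small}
\|F_i(u)-F_i(v)\|_{L^{a_i}(I;\LL^{b_i})}\le C\eps^\mu\|u-v\|_{X(I)},\qquad
\|F_i(u)\|_{L^{a_i}(I;\LL^{b_i})}\le C\eps^{1+\mu}.
\end{equation}
For the second bound, we took $v=0$ and used $T^{1/a_i}\le\eps^{1+\mu}$. These constants do not depend on $\eps$ or $u_0$.

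Let $\varphi\colon[0,\infty)\to[0,1]$ be $1$-Lipschitz, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. With $\varphi_u(t)=\varphi(\|u\|_{X(t)}/\eps)$, consider the truncated system
\begin{equation}\label{trunc}
\partial_tu=\Delta u+\varphi_u\nabla\cdot F_0(u)+\varphi_u\sum_{i=1}^NF_i(u)\dot W,\qquad u|_{t=0}=u_0 .
\end{equation}

\begin{Lemma}\label{L2}
If $\eps$ is sufficiently small, then \eqref{trunc} has an adapted solution with paths in $C([0,T];L^p_\sol)$, and $\EE[\cE_T(u)\,|\,\cF_0]\le C(\|u_0\|_p^p+1)$, where $C$ depends only on $p$.
\end{Lemma}

\begin{proof}[Proof of Lemma~\ref{L2}]
For $u\in X(T)$, let $t_u=\sup\{t\le T:\|u\|_{X(t)}\le2\eps\}$. Suppose that $t_v\le t_u$, and write
\[
\varphi_uF_i(u)-\varphi_vF_i(v)=(\varphi_u-\varphi_v)F_i(u)+\varphi_v(F_i(u)-F_i(v)).
\]
The first term is supported in $[0,t_u]$ and the second in $[0,t_v]$. Also, $|\varphi_u-\varphi_v|\le\eps^{-1}\|u-v\|_{X(T)}$. Thus \eqref{small} gives
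\begin{equation}\label{contr}
\|\varphi_uF_i(u)-\varphi_vF_i(v)\|_{L^{a_i}_T\LL^{b_i}}\le C\eps^\mu\|u-v\|_{X(T)},\qquad
\|\varphi_uF_i(u)\|_{L^{a_i}_T\LL^{b_i}}\le C\eps^{1+\mu}.
\end{equation}
By symmetry, this holds for all divergence-free $u,v\in X(T)$.

The deterministic case of Theorem~\ref{TH} shows that $e^{t\Delta}u_0\in X(T)$ almost surely. Given a progressively measurable, divergence-free $y\in L^p(\Omega;X(T))$, put $u=e^{t\Delta}u_0+y$. Let $\Gamma y$ solve \eqref{heat} with zero datum, $f=\varphi_uF_0(u)$, and $G=\varphi_u\sum_{i\geq1}F_i(u)$. By \eqref{lin}, \eqref{XE}, and \eqref{contr}, the map $\Gamma$ preserves this class and has Lipschitz constant at most $C\eps^\mu$ in $L^p(\Omega;X(T))$. For small $\eps$, it has a fixed point, which yields a solution $u$ of \eqref{trunc} with continuous paths in $L^p_\sol$.

Decreasing $\eps$, we may assume that the forcing terms in \eqref{trunc} satisfy $\Lambda\le1$. If $A\in\cF_0$ and $\|u_0\|_p$ is bounded on $A$, then \eqref{lin} applied to $\one_Au$ gives $\EE[\one_A\cE_T(u)]\le C\EE[\one_A(\|u_0\|_p^p+1)]$. This is the asserted estimate.
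\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1}(i)]
Let $u$ be as in Lemma~\ref{L2} and $\tau=T\wedge\inf\{t:\|u\|_{X(t)}\ge\eps\}$. All time exponents in $X$ are finite, so $t\mapsto\|u\|_{X(t)}$ is continuous and vanishes at $0$. Hence $\tau>0$ almost surely. Since $\varphi_u=1$ on $[0,\tau]$, the pair $(u,\tau)$ is a local strong solution satisfying \eqref{en}. Note that \eqref{class} follows from \eqref{small}, as $a_i\geq2$.

Now let $u$ and $v$ be local strong solutions with paths in $L^p_tL^{3p}_x$, and let $\tau$ be the smaller of their stopping times. By interpolation, both have finite $X(\tau)$ norm. Set $w=u-v$ and
\begin{gather*}
\rho=\tau\wedge\inf\{t:w(t)\ne0\},\\
\rho'=\tau\wedge(\rho+T)\wedge\inf\bigl\{t\ge\rho:\|u\|_{X((\rho,t))}+\|v\|_{X((\rho,t))}\ge\eps\bigr\}.
\end{gather*}
These are stopping times, and $\rho'>\rho$ on $\{\rho<\tau\}$. On $[0,\rho']$, the process $w$ solves \eqref{heat} with zero datum and the forcing terms $\one_{(\rho,\rho']}(F_i(u)-F_i(v))$. By \eqref{XE}, \eqref{lin}, and \eqref{small},
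\[
\EE\|w\|_{X((\rho,\rho'))}^p\le C\,\EE[\cE_{\rho'}(w)]\le C\eps^{\mu p}\,\EE\|w\|_{X((\rho,\rho'))}^p<\infty .
\]
For small $\eps$, this forces $w=0$ on $[0,\rho']$. Thus $\rho'=\rho$, and so $\rho=\tau$ almost surely.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1}(ii)]
Let $\pi$ be the nearest-point projection onto the closed unit ball of $\RR^3$. The function $g\circ\pi$ is Lipschitz and vanishes at $0$, so it defines a map satisfying \eqref{lipS} with the triple $(2,p,p)$. The remainder $\tilde g=g-g\circ\pi$ vanishes on the unit ball, whence $|\tilde g(y)-\tilde g(z)|\le C(|y|+|z|)^{p/3}|y-z|$. By H\"older's inequality, it satisfies \eqref{lipS} with
\begin{equation}\label{crit}
(m,q,b)=\Bigl(1+\frac p3,\ \frac{5p}3,\ \frac{5p}{p+3}\Bigr).
\end{equation}
This triple is admissible, with equality in the last condition of \eqref{adm}. Its forcing pair has $a=b$.

Let $u$ and $v$ be two local strong solutions, and let $\tau$ be the smaller of their stopping times, bounded by a constant $T_0$. Set $w=u-v$ and $U=|u|+|v|$. For $\delta>0$ and $L\ge1$, define
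\[
\rho=\tau\wedge\inf\{t:\|(U(t)-L)_+\|_p\ge\delta\ \text{ or }\ \|U(t)\|_p\ge L\}.
\]
The set $\{U(t):t\le\tau\}$ is compact in $L^p$. Therefore, for fixed $\delta$ and almost every $\omega$, we have $\rho=\tau$ when $L$ is large. Since $p\ge3$,
\[
|u\otimes u-v\otimes v|+|g(u)-g(v)|\le C(1+U)^{p/3}|w|,
\]
and $1+U\le3(U-L)$ where $U>2L$. We split the two differences on the left into their parts on $\{U\le2L\}$ and $\{U>2L\}$, apply $\cP$, and multiply by $\one_{(0,\rho]}$. This shows that on $[0,\rho]$, the process $w$ solves \eqref{heat} with zero datum, $f=f_1+f_2$, and $G=G_1+G_2$, where
\[
\|f_1\|_p+\|G_1\|_{\LL^p}\le C_L\one_{(0,\rho]}\|w\|_p,\qquad
\|f_2\|_{\bar p}+\|G_2\|_{\LL^{\bar p}}\le C\delta^{p/3}\one_{(0,\rho]}\|w\|_p .
\]
The last constant is independent of $L$, because $\|(U-L)_+^{p/3}\|_3\le\delta^{p/3}$ before $\rho$.

Let $w_j$ solve \eqref{heat} with the forcing terms $f_j,G_j$ and zero datum, so that $w=w_1+w_2$ on $[0,\rho]$. The function $y(t)=\EE\int_0^{t\wedge\rho}\|w\|_p^p\,ds$ is finite. By \eqref{lin} with $(a,b)=(2,p)$, we have $\EE\|w_1(t)\|_p^p\le C_{L,T_0}y(t)$. Estimating $w_2$ by \eqref{kry}, we obtain
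\[
y(t)\le C_{L,T_0}\int_0^ty(s)\,ds+C_{T_0}\delta^{p^2/3}y(t),\qquad t\le T_0.
\]
Fix $\delta$ with $C_{T_0}\delta^{p^2/3}\le1/2$. Gr\"onwall's lemma gives $y=0$, and we conclude by letting $L\to\infty$.
\end{proof}

\section{Local existence of a martingale solution}\label{s5}

Assume \eqref{grow}, fix $u_0\in L^p_\sol$, and set $R=\|u_0\|_p+1$ and $\|z\|_{Z(t)}=\|z\|_{L^{5p/3}_tL^{5p/3}}$. Suppose that $\|z\|_{L^\infty_tL^p}\le R$ and $\|z\|_{Z(t)}\le\eps$. We split $z\otimes z$ and $g(z)$ into their parts on $\{|z|\le1\}$ and $\{|z|>1\}$, which are bounded by $C|z|$ and $C|z|^{1+p/3}$, respectively. Using the forcing pairs $(2,p)$ and $(5p/(p+3),5p/(p+3))$, we see that $f=F_0(z)$ and $G=\cP g(z)$ satisfy the hypotheses of Theorem~\ref{TH} on $[0,t]$ with
\begin{equation}\label{Lz}
\Lambda\le C(Rt^{1/2}+\eps^{1+p/3}).
\end{equation}

On any stochastic basis, we define $u_n$ on $[0,1]$ by the delayed equation
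\begin{equation}\label{delay}
\partial_tu_n=\Delta u_n+\nabla\cdot F_0(z_n)+\cP g(z_n)\dot W,\qquad u_n|_{t=0}=u_0 .
\end{equation}
Here $z_n(t)=u_n(t-1/n)$ if $0<t-1/n<\tau_n$, and $z_n(t)=0$ otherwise, where $\tau_n=\tau_n^1$ and
\[
\tau_n^\eps=1\wedge\inf\{t:\|u_n(t)\|_p\ge R\ \text{ or }\ \|u_n\|_{Z(t)}\ge\eps\},\qquad0<\eps\le1 .
\]
The values of $u_n$ on $[0,j/n]$ determine $z_n$ on $[0,(j+1)/n]$, and
\begin{equation}\label{zb}
\|z_n\|_{L^\infty_1L^p}\le R,\qquad\|z_n\|_{Z(1)}\le1 .
\end{equation}
Thus Theorem~\ref{TH} produces $u_n$ in $n$ steps.

\begin{Lemma}\label{L3}
We have $\sup_n\EE[\cE_1(u_n)]<\infty$ and $\lim_{t\to0}\sup_n\PP(\tau_n\le t)=0$.
\end{Lemma}

\begin{proof}[Proof of Lemma~\ref{L3}]
The first claim follows from \eqref{lin}, \eqref{Lz}, and \eqref{zb}. For the second, fix $\eps\in(0,1]$, and let $t<1$ be so small that $\|e^{s\Delta}u_0\|_{Z(t)}\le\eps/2$. Set $y_n(s)=u_n(s)-e^{s\Delta}u_0$. Since $\|z_n\|_{Z(\tau_n^\eps)}\le\eps$, we get
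\[
\EE[\cE_{t\wedge\tau_n^\eps}(y_n)]\le C(Rt^{1/2}+\eps^{1+p/3})^p .
\]
On $\{\tau_n^\eps\le t\}$, either $\|y_n(\tau_n^\eps)\|_p\ge1$ or $\|y_n\|_{Z(\tau_n^\eps)}\ge\eps/2$. In both cases, $\cE_{\tau_n^\eps}(y_n)\ge\eps^p/C$ by \eqref{emb}. As $\tau_n\ge\tau_n^\eps$, Markov's inequality gives $\limsup_{t\to0}\sup_n\PP(\tau_n\le t)\le C\eps^{p^2/3}$, and $\eps$ is arbitrary.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}]
Let $\{\phi_i\}\subset C_c^\infty$ be dense in $L^{p'}$, and set $V_n=((u_n,\phi_i))_{i\ge1}$. By \eqref{grow} and \eqref{zb}, for every $\phi\in C_c^\infty$ the quantities
\[
\beta_n=(z_n\otimes z_n,\nabla\cP\phi)\in\RR,\qquad\gamma_n=((g_k(z_n),\cP\phi))_{k\geq1}\in\ell^2
\]
are bounded uniformly in $n$, $t$, and $\omega$. Together with Lemma~\ref{L3}, this gives $\EE|(u_n(t)-u_n(s),\phi)|^3\le C_\phi|t-s|^{3/2}$. By Kolmogorov's criterion, the laws of $(V_n,W,\tau_n,\cE_1(u_n))$ are tight in the Polish space $C([0,1])^{\mathbb N}\times C([0,1])^{\mathbb N}\times[0,1]\times[0,\infty)$.

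The map $u_n\mapsto V_n$ is a continuous injection on $C([0,1];L^p)$, so its range and its inverse are Borel. We may therefore apply Skorokhod's theorem. After passing to a subsequence and to a new probability space, we have pairs $(u_n,W^{(n)})$ with the original laws such that, almost surely,
\[
V_n\to V,\qquad W^{(n)}\to W,\qquad\tau_n\to\tau,\qquad\sup_n\cE_1(u_n)<\infty .
\]
By Lemma~\ref{L3}, $\tau>0$ almost surely.

Fix $\omega$ for which these statements hold. There is a bounded, weakly continuous $u\colon[0,1]\to L^p_\sol$ such that $(u_n,\phi)\to(u,\phi)$ uniformly in time for all $\phi\in L^{p'}$. Hence the spatial mollifications of $u_n$ converge pointwise and boundedly to those of $u$. By the second bound in \eqref{emb}, mollification at the scale $\delta$ changes $u_n$ by $O(\delta^{2/p})$ in $L^p_1L^p$, uniformly in $n$. Therefore $u_n\to u$ in $L^p((0,1)\times B)$ for every ball $B$. By continuity of time translations, $z_n\to z:=\one_{(0,\tau)}u$ in the same sense, and $z$ satisfies \eqref{zb}. Since $2\le1+p/3<p$, Vitali's theorem shows that $z_n\otimes z_n$ and $g(z_n)$ converge in $L^1((0,1)\times B)$. The contribution of $\RR^3\setminus B$ to $\beta_n$ and $\gamma_n$ is uniformly small for large $B$, by \eqref{zb} and the decay of $\cP\phi$. Thus $\beta_n$ and $\gamma_n$ converge, boundedly and in $L^2(0,1)$, to the corresponding expressions $\beta$ and $\gamma$ in $z$.

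We identify the stochastic integral as in \cite{HS}. Let
\[
M_n(t)=(u_n(t)-u_0,\phi)-\int_0^t\bigl((u_n,\Delta\phi)+\beta_n\bigr)\,ds ,
\]
and define $M$ in the same way from $u$ and $\beta$. The processes
\[
W^{(n)}_k,\quad W^{(n)}_kW^{(n)}_l-\delta_{kl}t,\quad M_n,\quad M_n^2-\int_0^t|\gamma_n|^2\,ds,\quad M_nW^{(n)}_k-\int_0^t\gamma_{n,k}\,ds
\]
are martingales for the filtration generated by $(V_n(t),W^{(n)}(t),t\wedge\tau_n)$. They are bounded in $L^2(\Omega)$ uniformly in $n$, and they converge almost surely. Testing their increments against bounded continuous functions of the past, we find that their limits are martingales for the filtration generated by $(V(t),W(t),t\wedge\tau)$. Being continuous, they remain so for its usual augmentation. For that filtration, $u$ is progressively measurable, $\tau$ is a stopping time, and the $W_k$ are independent Brownian motions by L\'evy's theorem. Moreover, $M-\sum_k\int_0^\cdot\gamma_k\,dW_k$ has zero quadratic variation, so it vanishes.

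Thus $u$ solves \eqref{heat} with $f=F_0(z)$ and $G=\cP g(z)$. By \eqref{Lz}, Theorem~\ref{TH}, and linear uniqueness, $u$ has paths in $C([0,1];L^p)$ and $\EE[\cE_1(u)]<\infty$. Since $z=u$ on $(0,\tau)$, the pair $(u,\tau)$ is a martingale solution.
\end{proof}

\section{Non-existence for supercritical noise}\label{s6}

In this section, $2\le p<\infty$ and $u_0$ is deterministic. The noise is $\sigma_k(u)=h(|u|)e_k$ for $k\le n$ and $\sigma_k=0$ for $k>n$. In case (a) of Theorem~\ref{T3} we have $n=3$, while in case (b) we have $n=1$ and $h(\lambda)=\lambda^m$. In both cases,
\begin{equation}\label{super}
\sup_{\lambda>0}\frac{h(\lambda)}{\lambda+\lambda^{m_p}}=\infty .
\end{equation}

We first construct the test fields. Let $Q=(-1,1)^3$, and fix $\chi\in C_c^\infty((-1,1))$ with $\chi\ge0$ and $\int\chi=1$. For $\eps\in(0,1)$, let $\chi_\eps=\eps^{-1}\chi(\cdot/\eps)$, and set
\begin{gather*}
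\psi(x)=\chi(x_1)\chi(x_2)\chi_\eps(x_3),\qquad
\Theta(x)=\chi(x_1)\chi(x_2)\int_{-\infty}^{x_3}(\chi_\eps-\chi)\,ds,\\
\Phi_j=(\partial_3\Theta)e_j-(\partial_j\Theta)e_3,\qquad j=1,2 .
\end{gather*}
The function $\psi$ is a probability density supported in a layer of thickness $2\eps$. The fields $\Phi_j$ belong to $C_c^\infty(Q)$ and are divergence-free, so $\cP\Phi_j=\Phi_j$. Since $|\int_{-\infty}^{x_3}(\chi_\eps-\chi)|\le1$,
\begin{equation}\label{split}
\Phi_j=\psi e_j+\Psi_j,\qquad|\Psi_j|\le C\one_Q,
\end{equation}
with $C$ independent of $\eps$. Consequently, for small $\eps$,
\begin{equation}\label{norms}
\|\psi\|_{p'}+\|\Phi_j\|_{p'}\le C_0\eps^{-1/p},\qquad\|\Phi_2\|_p\le C_0\eps^{-1/p'},\qquad\|\Phi_2\|_2^2\ge c_0\eps^{-1},
\end{equation}
where $C_0,c_0>0$ depend only on $p$ and $\chi$.

For $\lambda>0$, the dilation $D_\lambda u(y)=\lambda^{-1}u(\lambda^{-p/3}y)$ is an isometry of $L^p_\sol$. Given a weak solution $(u,\tau)$ and $R\ge1$, define the stopping time
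\[
\tau_R=\tau\wedge\inf\Bigl\{t:\int_0^{t\wedge\tau}(\|u(s)\|_p-R)_+\,ds>0\Bigr\}.
\]
Then $\|u(t)\|_p\le R$ for almost every $t<\tau_R$. By \eqref{class}, almost surely $\tau_R=\tau$ for all large $R$.

\begin{Lemma}\label{L4}
Let $R\ge1$, $\alpha>0$, and $\eta\in(0,1)$. For every sufficiently small $\eps$, there is $\lambda>0$ with the following property. If $u_0\in L^p_\sol$ satisfies
\begin{equation}\label{bad}
|(D_\lambda u_0,\Phi_2)|>\alpha\eps^{-1/p},
\end{equation}
then $\PP(\tau_R>\eta)\le\eta$ for every weak solution with the datum $u_0$.
\end{Lemma}

\begin{proof}[Proof of Lemma~\ref{L4}]
If $\|u_0\|_p>R$, choose $\phi\in C_c^\infty$ with $(u_0,\phi)>R\|\phi\|_{p'}$. The right side of \eqref{weak} is continuous at $t=0$, so $\tau_R=0$ almost surely. We may thus assume that $\|u_0\|_p\le R$.

Set $v=D_\lambda u$, $v_0=D_\lambda u_0$, and $H=\lambda^{-1}h(\lambda|v|)\ge0$. As $\cP$ commutes with dilations, \eqref{weak} becomes
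\begin{equation}\label{resc}
(v(t),\phi)=(v_0,\phi)+I^\phi(t)+N^\phi(t)\qquad\text{for a.e. }t<\tau,
\end{equation}
where
\begin{gather*}
I^\phi(t)=\int_0^t\bigl(\lambda^{2p/3}(v,\Delta\phi)+\lambda^{1+p/3}(v\otimes v,\nabla\cP\phi)\bigr)\,ds,\\
N^\phi(t)=\sum_{k\le n}\int_0^t(H,(\cP\phi)_k)\,dW_k .
\end{gather*}
Fix $\zeta\in C_c^\infty(\RR^3)$ with $\zeta\ge\one_Q$. We use only the five test fields $\Phi_1$, $\Phi_2$, $\zeta e_1$, $\zeta e_2$, and $\zeta e_3$. Since $2(m_p-1)=\max\{2p/3,1+p/3\}$, for $t\le\tau_R$ we have $|I^\phi(t)|\le C_\phi R^2(1+\lambda^{m_p-1})^2t$. Hence there is $\beta\in(0,\eta]$, depending on $\eps$, $R$, and $\eta$ but not on $\lambda$, such that, with
\[
\delta=\beta(1+\lambda^{m_p-1})^{-2},\qquad\rho=\tau_R\wedge\delta,
\]
each of the five fields satisfies
\begin{equation}\label{IN}
|I^\phi(t)|\le1,\qquad|N^\phi(t)|\le2R\|\phi\|_{p'}+1,\qquad t\le\rho .
\end{equation}
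The second bound follows from \eqref{resc} and the continuity of $N^\phi$. In particular, $N^\phi(\cdot\wedge\rho)$ is a bounded martingale. As $\delta\le\eta$, it suffices to prove that $\PP(\tau_R>\delta)\le\eta$. We shall choose $\eps$ first, which fixes $\beta$, and $\lambda$ last. By \eqref{super}, the quantity
\begin{equation}\label{clock}
\delta\Bigl(\frac{h(\lambda)}\lambda\Bigr)^2=\beta\Bigl(\frac{h(\lambda)}{\lambda+\lambda^{m_p}}\Bigr)^2
\end{equation}
can be made arbitrarily large by the choice of $\lambda$. Below, $C$ depends only on $p$, $\chi$, $\zeta$, and, in case (b), $m$.

\smallskip\noindent\emph{Case (a), Step 1: an upper bound on the noise.}
The symbol of $\cP$ has trace $2$, so $\sum_j(\cP(\zeta e_j))_j=2\zeta$. Therefore
\[
4(H,\zeta)^2\le3\sum_{j=1}^3\bigl(H,(\cP(\zeta e_j))_j\bigr)^2\le3\sum_{j=1}^3\frac d{dt}\langle N^{\zeta e_j}\rangle .
\]
By \eqref{IN} and the It\^o isometry,
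\begin{equation}\label{apriori}
\EE\int_0^\rho(H,\zeta)^2\,dt\le CR^2 .
\end{equation}

\smallskip\noindent\emph{Step 2: a planar martingale.}
For $j=1,2$ and $t\le\rho$, set
\[
Y_j(t)=(v_0,\Phi_j)+\int_0^t(H,\psi)\,dW_j,\qquad E_j(t)=\sum_{k=1}^3\int_0^t(H,(\Psi_j)_k)\,dW_k .
\]
By \eqref{split} and \eqref{resc},
\[
(v_j(t),\psi)-Y_j(t)=E_j(t)+I^{\Phi_j}(t)-(v(t),\Psi_j)\qquad\text{for a.e. }t<\rho .
\]
The last two terms are bounded by $1+CR$. Since $H\ge0$ and $|\Psi_j|\le C\zeta$, Doob's inequality and \eqref{apriori} give $\EE[\sup_{t\le\rho}|E_j|^2]\le CR^2$. Thus there are a constant $A$, \emph{independent of $\eps$ and $\lambda$}, and an event $\Omega_1$ with $\PP(\Omega_1)\ge1-\eta/3$ on which $Y=(Y_1,Y_2)$ satisfies
\begin{equation}\label{close}
\bigl|Y(t)-\bigl((v_1(t),\psi),(v_2(t),\psi)\bigr)\bigr|\le A\qquad\text{for a.e. }t<\rho .
\end{equation}
Let $B=3C_0R\eps^{-1/p}+A$. By \eqref{norms} and \eqref{bad}, for small $\eps$,
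\[
A+2<\alpha\eps^{-1/p}<|Y(0)|<B .
\]
By \eqref{norms}, \eqref{close}, and continuity, $|Y|<B$ on $[0,\rho]$ on the event $\Omega_1$.

Let $\theta$ be the minimum of $\rho$ and the exit time of $Y$ from the annulus $\{A+2<|y|<B\}$. We have $d\langle Y_i,Y_j\rangle=\delta_{ij}(H,\psi)^2dt$, and $\log|y|$ is harmonic in the annulus. Hence $\log|Y(t\wedge\theta)|$ is a bounded martingale, and optional stopping gives
\[
\PP(|Y(\theta)|=A+2)\le\frac{\log(B/|Y(0)|)}{\log(B/(A+2))}\le\frac{\log((3C_0R+A)/\alpha)}{\log(3C_0R\eps^{-1/p}/(A+2))} .
\]
For all sufficiently small $\eps$, the right side is at most $\eta/3$. We fix such an $\eps$. It\^o's formula for $|Y|^2$ also gives
\begin{equation}\label{QV}
2\,\EE\int_0^\theta(H,\psi)^2\,dt=\EE|Y(\theta)|^2-|Y(0)|^2\le B^2 .
\end{equation}

\smallskip\noindent\emph{Step 3: a lower bound on the noise.}
Consider the event
\[
\Omega_2=\Omega_1\cap\{|Y(\theta)|>A+2\}\cap\{\tau_R>\delta\}.
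\]
On $\Omega_2$, the process $Y$ reaches neither boundary circle, so $\theta=\rho=\delta$. By \eqref{close}, $(|v(t)|,\psi)\ge2$ for almost every $t<\delta$. For such $t$, since $\int\psi=1$,
\[
1\le\int_{\{|v|>1\}}|v|\psi\,dy\le R\|\psi\|_\infty^{1/p}\Bigl(\int_{\{|v|>1\}}\psi\,dy\Bigr)^{1/p'} .
\]
As $h$ is nondecreasing, it follows that $(H,\psi)\ge c\,h(\lambda)/\lambda$, where $c>0$ is independent of $\lambda$. By \eqref{QV},
\[
2c^2\delta\Bigl(\frac{h(\lambda)}\lambda\Bigr)^2\PP(\Omega_2)\le B^2 .
\]
In view of \eqref{clock}, we may choose $\lambda$, independently of the datum and of the solution, so that $\PP(\Omega_2)\le\eta/3$. Then
\[
\PP(\tau_R>\delta)\le\PP(\Omega_1^c)+\PP(|Y(\theta)|=A+2)+\PP(\Omega_2)\le\eta .
\]

\smallskip\noindent\emph{Case (b).}
Now $H=\lambda^{m-1}|v|^m$ and $n=1$. The first component of $\Phi_2$ vanishes, so $N^{\Phi_2}=0$. By \eqref{split}, \eqref{bad}, \eqref{resc}, and \eqref{IN},
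\[
(|v(t)|,\psi)\ge|(v(t),\Phi_2)|-CR\ge\alpha\eps^{-1/p}-1-CR\qquad\text{for a.e. }t<\rho .
\]
For small $\eps$, Jensen's inequality and the condition $m\le p$ then give
\[
(|v|^m,(\Phi_1)_1)\ge(|v|,\psi)^m-C\int_Q|v|^m\,dy\ge(\alpha\eps^{-1/p}-1-CR)^m-CR^m\ge1 .
\]
Therefore, by \eqref{IN},
\[
\delta\lambda^{2m-2}\,\PP(\tau_R>\delta)\le\EE\langle N^{\Phi_1}\rangle_\rho\le(2R\|\Phi_1\|_{p'}+1)^2 ,
\]
and we conclude by \eqref{clock}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T3}]
For an integer $R\ge2$, let $\mathcal O_R$ be the interior of the set of those $u_0\in L^p_\sol$ for which every weak solution satisfies $\PP(\tau_R>1/R)\le1/R$. We claim that $\mathcal O_R$ is dense.

Given $u_0\in L^p_\sol$ and $\alpha>0$, choose $\eps$ and $\lambda$ as in Lemma~\ref{L4} with $\eta=1/R$, taking $\eps$ so small that \eqref{norms} holds. The field $\Xi=\eps^{1/p'}D_\lambda^{-1}\Phi_2$ is divergence-free, and
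\[
\|\Xi\|_p\le C_0,\qquad(D_\lambda\Xi,\Phi_2)\ge c_0\eps^{-1/p}.
\]
Hence one of the two fields $u_0\pm(2\alpha/c_0)\Xi$ satisfies \eqref{bad}. This condition is open, so that field belongs to $\mathcal O_R$. Its distance from $u_0$ is at most $2C_0\alpha/c_0$, which proves the claim.

By Baire's theorem, $\bigcap_R\mathcal O_R$ is a dense $G_\delta$ set. Let $(u,\tau)$ be a weak solution with the datum in this set. Almost surely on $\{\tau>0\}$, we have $\tau_R=\tau>1/R$ for all large $R$. By Fatou's lemma,
\[
\PP(\tau>0)\le\liminf_{R\to\infty}\PP(\tau_R>1/R)=0 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C1}]
Theorem~\ref{T2} shows that (i) implies (ii), which implies (iii) by Baire's theorem. Theorem~\ref{T3}(a) shows that (iii) implies (i). If $h$ is convex and (i) holds, then $0\le h'(\lambda)\le h(2\lambda)/\lambda\le C(1+\lambda)^{p/3}$ almost everywhere. Thus \eqref{lipg} holds, and Theorem~\ref{T1} gives a pathwise unique local strong solution. Conversely, a strong solution is a martingale solution. Finally, let $h(\lambda)=\lambda^m$ with $m\ge2$. If $p\ge3(m-1)$, then $p\ge3$ and (i) holds. If $2\le p<3(m-1)$, then $m>m_p$, and Theorem~\ref{T3}(a) applies.
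\end{proof}

\begin{Remark}\label{R1}
The last condition in \eqref{adm} is optimal whenever $m\ge q/b$. Indeed, let $p\ge3$, and let $(m,q,b)$ be such a triple that satisfies the other conditions in \eqref{adm} but not the last one. The noise
\[
\sigma_k(u)=\|u\|_q^{m-q/b}|u|^{q/b}e_k,\qquad k=1,2,3,
\]
satisfies \eqref{lipS}. In the proof of Lemma~\ref{L4}, we now have
\[
H=\lambda^\gamma\|v\|_q^{m-q/b}|v|^{q/b},\qquad\gamma=m-1-\frac{pm}q+\frac pb>\frac p3 .
\]
Steps 1 and 2 use only that $H\ge0$. In Step 3, the bound $(|v|,\psi)\ge2$ gives $(H,\psi)\ge c\lambda^\gamma$ by the H\"older and Jensen inequalities, and $\delta\lambda^{2\gamma}\to\infty$ as $\lambda\to\infty$. Thus the conclusion of Theorem~\ref{T3} holds for this noise. In particular, for $q=3p/2$ and $b=p$, the largest exponent for which Theorem~\ref{T1}(i) holds is $m=p$.
\end{Remark}

\end{document}
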